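\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of Frank's theorem]{A short proof of Frank's theorem on a\\ one-dimensional interaction energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Frank's description of the probability measures on the line that minimize the interaction energy with pair potential $|x|^\alpha/\alpha-x^2/2$, where $2<\alpha<3$. One trigonometric substitution shows that the potential of the candidate minimizer is constant on its support, and the inequality outside the support follows by monotonicity. The same substitution solves the companion problem with $-1<\alpha<2$.
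\end{abstract}

\maketitle

\section{Introduction and main results}

A basic model of aggregation describes a population by a probability measure whose members repel each other when they are close and attract each other when they are far apart. The ground states of such models are known explicitly in only a few cases; see \cite{Fr2,FrMa,Sh} for background. This note is about one of these cases.

Let $P(\R)$ be the set of Borel probability measures on $\R$. For $\alpha>2$ put
\begin{equation}\label{eq:w1}
W(z):=\alpha^{-1}|z|^\alpha-\tfrac12 z^2
\end{equation}
and
\begin{equation}\label{eq:energy}
\mathcal E_\alpha[\mu]:=\frac12\iint_{\R\times\R}W(x-y)\,d\mu(x)\,d\mu(y)\,,
\qquad
E_\alpha:=\inf_{\mu\in P(\R)}\mathcal E_\alpha[\mu]\,.
\end{equation}
By work of Davies, Lim and McCann \cite{DaLiMC,DaLiMC2}, for $\alpha\geq3$ every minimizer consists of two equal point masses at distance one. The range $2<\alpha<3$ was settled by Frank \cite{Fr}. To state his result, we define
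\begin{equation}\label{eq:constants}
C_\alpha:=\sqrt\pi\,\frac{\Gamma(\frac{3-\alpha}2)}{\Gamma(\frac{4-\alpha}2)}\,,
\qquad
R_\alpha:=\left(\frac{C_\alpha}2\,\frac{\sin\frac{(\alpha-1)\pi}2}{\frac{(\alpha-1)\pi}2}\right)^{\frac1{\alpha-2}},
\end{equation}
and we let $\mu_\alpha$ be the measure on $(-R_\alpha,R_\alpha)$ given by
$$
d\mu_\alpha(x):=C_\alpha^{-1}R_\alpha^{\alpha-2}\,(R_\alpha^2-x^2)^{-\frac{\alpha-1}2}\,dx\,.
$$

\begin{theorem}[Frank]\label{main}
For $2<\alpha<3$ the minimizers for $E_\alpha$ are exactly the translates of $\mu_\alpha$, and
$$
E_\alpha=-\frac{\alpha-2}{2\alpha(4-\alpha)}\,R_\alpha^2\,.
$$
\end{theorem}

Frank also treats $-1<\alpha<2$, where the two powers exchange their roles. In this range we keep the definitions \eqref{eq:energy} and \eqref{eq:constants}, but take
\begin{equation}\label{eq:w2}
W(z):=\tfrac12z^2-k(z)\,,
\qquad
k(z):=\begin{cases}\alpha^{-1}|z|^\alpha&\text{if}\ \alpha\neq0\,,\\ \ln|z|&\text{if}\ \alpha=0\,.\end{cases}
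\end{equation}
Here $W(0)=+\infty$ for $\alpha\leq0$, and the last quotient in \eqref{eq:constants} is read as $1$ for $\alpha=1$.

\begin{theorem}[Frank]\label{main2}
For $-1<\alpha<2$ the minimizers for $E_\alpha$ are exactly the translates of $\mu_\alpha$, and
$$
E_\alpha=\frac{\alpha-2}{2\alpha(4-\alpha)}\,R_\alpha^2\quad\text{if}\ \alpha\neq0\,,
\qquad
E_0=\frac38+\frac{\ln2}4\,.
$$
\end{theorem}

The value of $E_0$ is not given in \cite{Fr}; it is contained in \cite[Theorem 2]{FrMa}.

Our purpose is to give simpler proofs of these theorems, so we first describe the existing ones. They rest on a convexity argument of Lopes \cite{Lo}, by which it is enough to show that the potential $\phi=W*\mu_\alpha$ is constant on the support of $\mu_\alpha$ and at least as large elsewhere. The constancy was shown by Carrillo and Huang \cite{CaHu}. To obtain the inequality as well, Frank computes $\phi$ on the whole line. He finds $\phi'''$ from tabulated Fourier integrals of Bessel functions and integrates three times, and he reaches the range of Theorem \ref{main2} by analytic continuation in $\alpha$. This is the only proof of Theorem \ref{main} that we know of. Theorem \ref{main2}, which had been derived less rigorously in \cite{Ag}, has since been extended to higher dimensions; see \cite{CaSh,FrMa}. The proof by Frank and Matzke \cite{FrMa} expresses $\phi$ through hypergeometric functions and studies their convexity.

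We keep Lopes's reduction, but we never compute $\phi$ outside the support. For $2<\alpha<3$ we look at
$$
\phi''(x)=(\alpha-1)\int_\R|x-y|^{\alpha-2}\,d\mu_\alpha(y)-1\,.
$$
Outside the support this increases with $|x|$, because the integrand does. Inside the support, a substitution turns the integral into a term independent of $x$ plus the integral of an odd function. So $\phi$ is even, convex, and flat on the support, which is all that is needed. The convexity of the energy is also proved below, in a few lines. Beyond basic integration theory, the proof of Theorem \ref{main} uses only Euler's beta integral and reflection formula and the fact that a measure is determined by its Fourier transform. No Bessel or hypergeometric functions, tables, or analytic continuation enter either proof.

The individual ingredients have a history. Lemma \ref{lopes} is Lopes's argument, as adapted to this problem in \cite{Fr}. We prove the positivity in it with a classical formula for absolute moments \cite{vB}; this positivity and its analogue in Lemma \ref{riesz} are special cases of a theorem of Mattner \cite{Ma}. The identity in Lemma \ref{chord} goes back to P\'olya and Szeg\H{o} \cite[Hilfssatz I]{PoSz}. We know their three proofs only from the mention in \cite{Fr}, and one of them may be close to ours. Our use of parity is in the spirit of the Cauchy--Schl\"omilch substitution. For more singular kernels, the sign of $\Delta\phi$ outside the support is used in \cite[Proposition 2.1]{Sh}. What we contribute is the observation that Theorem \ref{main} requires no computation beyond this one interior identity, and a derivation of both theorems from a single substitution.

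\medskip

Two remarks may help to place the argument. First, the substitution has a geometric meaning. The two chords of the unit circle through an interior point $(x,0)$ that make angles $\pm t$ with the vertical cut out an arc of the upper half circle. By the theorem on the angle between intersecting chords, this arc has length $2t$, wherever the point lies. Lemma \ref{chord} is an integrated form of this fact.

Second, the method gives less information than \cite{Fr,FrMa} on one point, namely, it yields no closed formula for $\phi$ outside the support. The theorems do not require one.

\section{Proof of Theorem \ref{main}}

In this section $2<\alpha<3$ and $W$ is given by \eqref{eq:w1}. We start with Lopes's criterion for minimality.

\begin{lemma}\label{lopes}
Let $\mu\in P(\R)$ be even and compactly supported, and put $\phi:=W*\mu$. Suppose that, for some $\eta\in\R$,
\begin{equation}\label{eq:el}
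\phi\geq\eta\quad\text{on}\ \R\,,\qquad\text{with equality on}\ \supp\mu\,.
\end{equation}
Then $E_\alpha=\eta/2$, and the minimizers are exactly the translates of $\mu$.
\end{lemma}

\begin{proof}
By \eqref{eq:el}, $\mu$ and its translates have energy $\eta/2$. Let $\tilde\mu\in P(\R)$ have finite energy. Then $\int W(x-y)\,d\tilde\mu(x)<\infty$ for some $y$, so $\int|x|^\alpha\,d\tilde\mu<\infty$. After a translation we may assume that $\int x\,d\tilde\mu=0$. The signed measure $\nu:=\tilde\mu-\mu$ then annihilates $1$ and $x$, and hence
\begin{equation}\label{eq:null}
\iint d\nu(x)\,d\nu(y)=\iint(x-y)^2\,d\nu(x)\,d\nu(y)=0\,.
\end{equation}
Expanding the energy of $\tilde\mu=\mu+\nu$ gives
\begin{equation}\label{eq:expand}
\mathcal E_\alpha[\tilde\mu]=\frac\eta2+\int(\phi-\eta)\,d\tilde\mu+\frac12\iint W(x-y)\,d\nu(x)\,d\nu(y)\,.
\end{equation}
The middle term is nonnegative, so it remains to show that the last term is positive when $\nu\neq0$. By scaling,
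$$
\alpha^{-1}|z|^\alpha=c\int_0^\infty\left(\cos(\xi z)-1+\tfrac12\xi^2z^2\right)\frac{d\xi}{\xi^{1+\alpha}}
$$
with a constant $c>0$; the integrand is nonnegative, and the integral converges since $2<\alpha<4$. As $|\nu|$ has a finite moment of order $\alpha$, Fubini's theorem and \eqref{eq:null} give
$$
\iint W(x-y)\,d\nu(x)\,d\nu(y)=c\int_0^\infty|\widehat\nu(\xi)|^2\,\frac{d\xi}{\xi^{1+\alpha}}\,,
\qquad
\widehat\nu(\xi):=\int e^{-i\xi x}\,d\nu(x)\,.
$$
The function $|\widehat\nu|$ is even and continuous, so the integral is positive unless $\widehat\nu\equiv0$, that is, unless $\nu=0$.
\end{proof}

\begin{lemma}\label{chord}
The integral $\int_{-1}^1|x-y|^{\alpha-2}(1-y^2)^{-\frac{\alpha-1}2}\,dy$ has the same value for all $x\in(-1,1)$.
\end{lemma}

\begin{proof}
We substitute
\begin{equation}\label{eq:subst}
y=\sin\theta\,,\qquad\theta=t+\gamma(t)\,,\qquad\gamma(t):=\arcsin(x\cos t)\,.
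\end{equation}
The function $\gamma$ is even, vanishes at $\pm\frac\pi2$, and satisfies $(\gamma')^2=\frac{x^2\sin^2t}{1-x^2\cos^2t}<1$. Thus $t\mapsto\theta$ is an increasing diffeomorphism of $(-\frac\pi2,\frac\pi2)$ onto itself. Dividing the relation $\sin(\theta-t)=x\cos t$ by $\cos\theta\cos t$ and rearranging, we find
\begin{equation}\label{eq:tan}
\frac{y-x}{\sqrt{1-y^2}}=\tan t\,.
\end{equation}
The integral in the lemma therefore equals
$$
\int_{-1}^1\bigg|\frac{y-x}{\sqrt{1-y^2}}\bigg|^{\alpha-2}\frac{dy}{\sqrt{1-y^2}}
=\int_{-\pi/2}^{\pi/2}|\tan t|^{\alpha-2}\,(1+\gamma'(t))\,dt\,.
$$
Since $\alpha<3$, the function $|\tan t|^{\alpha-2}$ is integrable. Since $\gamma'$ is bounded and odd, it contributes nothing, and what remains does not involve $x$.
\end{proof}

The constants in the theorem come from the moments of $\mu_\alpha$. We abbreviate $R:=R_\alpha$. By the reflection formula, \eqref{eq:constants} says that
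\begin{equation}\label{eq:radius}
C_\alpha^{-1}R^{\alpha-2}\,B(\tfrac{\alpha+1}2,\tfrac{3-\alpha}2)=\tfrac12\,,
\end{equation}
where $B$ is the beta function. For $p>-1$, setting $y^2=R^2s$ gives
$$
m_p:=\int|y|^p\,d\mu_\alpha(y)=C_\alpha^{-1}R^p\,B(\tfrac{p+1}2,\tfrac{3-\alpha}2)\,.
$$
In particular,
\begin{equation}\label{eq:moments}
m_0=1\,,\qquad m_2=\frac{R^2}{4-\alpha}\,,\qquad m_\alpha=\frac{R^2}2\,,\qquad m_{\alpha-2}=\frac1{\alpha-1}\,.
\end{equation}

\begin{corollary}\label{cor}
The measure $\mu_\alpha$ satisfies \eqref{eq:el} with $\eta=-\frac{\alpha-2}{\alpha(4-\alpha)}\,R^2$.
\end{corollary}

\begin{proof}
Since $W$ is even and of class $C^2$, so is $\phi=W*\mu_\alpha$, and
$$
\phi''(x)=(\alpha-1)\int_{-R}^R|x-y|^{\alpha-2}\,d\mu_\alpha(y)-1\,.
$$
By Lemma \ref{chord}, rescaled, $\phi''$ is constant on $[-R,R]$, and its value there is $\phi''(0)=(\alpha-1)m_{\alpha-2}-1=0$. For $x\geq R$ the integrand increases with $x$, so $\phi''\geq0$ on $[R,\infty)$ and, by symmetry, on $\R$. Together with $\phi'(0)=0$, this shows that $\phi\geq\phi(0)$, with equality on $[-R,R]$. Finally, $\phi(0)=\alpha^{-1}m_\alpha-\frac12m_2$, which by \eqref{eq:moments} is the stated value of $\eta$.
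\end{proof}

Lemma \ref{lopes} and Corollary \ref{cor} together prove Theorem \ref{main}.

\section{Proof of Theorem \ref{main2}}

From now on $-1<\alpha<2$, and $W$ and $k$ are given by \eqref{eq:w2}. Formula \eqref{eq:radius} and the first three formulas in \eqref{eq:moments} remain valid, and so does the fourth if $\alpha>1$. We go through the same three steps.

\begin{lemma}\label{riesz}
Lemma \ref{lopes} holds for the kernel \eqref{eq:w2}, provided that $\phi$ is finite and continuous.
\end{lemma}

\begin{proof}
Since $W(z)\geq\frac14z^2-C$, a measure $\tilde\mu$ of finite energy has a finite second moment, and we may center it. Moreover, $\phi$ is continuous and $O(x^2)$ at infinity. Hence $W(x-y)$ and $k(x-y)$ are integrable with respect to $(\mu+\tilde\mu)\otimes(\mu+\tilde\mu)$, and \eqref{eq:null} and \eqref{eq:expand} hold as before.

Put $c:=1/\Gamma(1-\frac\alpha2)>0$. Integrating $r^{\alpha-1}=c\,r\int_0^\infty e^{-sr^2}s^{-\alpha/2}\,ds$ from $|z|$ to $1$ gives
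$$
k(1)-k(z)=\frac c2\int_0^\infty\big(e^{-sz^2}-e^{-s}\big)\,\frac{ds}{s^{1+\alpha/2}}\,.
$$
For each $z$ the integrand has a fixed sign, so Fubini's theorem applies, and by \eqref{eq:null}
$$
\iint W(x-y)\,d\nu(x)\,d\nu(y)=\frac c2\int_0^\infty\left(\iint e^{-s(x-y)^2}\,d\nu(x)\,d\nu(y)\right)\frac{ds}{s^{1+\alpha/2}}\,.
$$
The inner integral equals $(4\pi s)^{-1/2}\int_\R e^{-\xi^2/(4s)}|\widehat\nu(\xi)|^2\,d\xi$, which is positive if $\nu\neq0$.
\end{proof}

As $W''$ need not be locally integrable, we now apply the substitution to the potential itself.

\begin{lemma}\label{chord2}
For $|x|<1$,
$$
\int_{-1}^1\big(k(x-y)-k(y)\big)(1-y^2)^{-\frac{\alpha-1}2}\,dy=B(\tfrac{\alpha+1}2,\tfrac{3-\alpha}2)\,x^2\,.
$$
\end{lemma}

\begin{proof}
Whether or not $\alpha=0$, the left side equals $I(x)-I(0)$, where
$$
I(x):=\int_{-1}^1k\bigg(\frac{y-x}{\sqrt{1-y^2}}\bigg)\sqrt{1-y^2}\,dy
$$
converges absolutely. By \eqref{eq:subst} and \eqref{eq:tan},
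$$
I(x)=\int_{-\pi/2}^{\pi/2}k(\tan t)\,G'(t)\,dt\,,\qquad G(t):=\tfrac12\theta+\tfrac14\sin2\theta\,.
$$
Since $k(\tan t)$ is even, we may replace $G$ by its odd part. Since $\theta=t+\gamma$ with $\gamma$ even and $\cos2\gamma=1-2x^2\cos^2t$, this odd part is
$$
\tfrac12t+\tfrac14\sin2t\,\cos2\gamma=\tfrac12t+\tfrac14\sin2t-x^2\sin t\cos^3t\,.
$$
Consequently,
$$
I(x)-I(0)=-x^2\int_{-\pi/2}^{\pi/2}k(\tan t)\,(\sin t\cos^3t)'\,dt=x^2\int_{-\pi/2}^{\pi/2}|\tan t|^\alpha\cos^2t\,dt\,.
$$
Here we integrated by parts on each side of $0$. The boundary terms vanish at $0$ because $\alpha>-1$, and at $\pm\frac\pi2$ because $\alpha<3$. The last integral is $B(\frac{\alpha+1}2,\frac{3-\alpha}2)$.
\end{proof}

\begin{corollary}\label{cor2}
The potential $\phi=W*\mu_\alpha$ is finite and continuous. It satisfies \eqref{eq:el} with $\eta=\frac{\alpha-2}{\alpha(4-\alpha)}\,R^2$ if $\alpha\neq0$, and with $\eta=\frac34+\frac12\ln2$ if $\alpha=0$.
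\end{corollary}

\begin{proof}
For $\alpha>0$ the kernel $W$ is continuous. For $\alpha\leq0$ it is locally integrable, and $\mu_\alpha$ has a continuous, compactly supported density. In both cases $\phi$ is finite and continuous.

By Lemma \ref{chord2}, rescaled, and \eqref{eq:radius}, we have $\int(k(x-y)-k(y))\,d\mu_\alpha(y)=\frac12x^2$ for $|x|<R$. The quadratic part of $W$ contributes the same amount with the opposite sign, so $\phi=\phi(0)$ on $[-R,R]$.

Since $\phi$ is even, \eqref{eq:el} will follow once we show that $\phi'\geq0$ on $(R,\infty)$. There,
$$
\phi'(x)=x-\int(x-y)^{\alpha-1}\,d\mu_\alpha(y)\,.
$$
Setting $y=R(2s-1)$ and using \eqref{eq:radius}, we obtain the beta integrals
\begin{align*}
\int(R-y)^{\alpha-1}\,d\mu_\alpha(y)&=2R\,C_\alpha^{-1}R^{\alpha-2}\,B(\tfrac{\alpha+1}2,\tfrac{3-\alpha}2)=R\,,\\
\int(R-y)^{\alpha-2}\,d\mu_\alpha(y)&=C_\alpha^{-1}R^{\alpha-2}\,B(\tfrac{\alpha-1}2,\tfrac{3-\alpha}2)=\frac1{\alpha-1}\qquad\text{if}\ \alpha>1\,.
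\end{align*}
If $\alpha\leq1$, then $(x-y)^{\alpha-1}\leq(R-y)^{\alpha-1}$, and so $\phi'(x)\geq x-R>0$. If $1<\alpha<2$, concavity gives
$$
(x-y)^{\alpha-1}\leq(R-y)^{\alpha-1}+(\alpha-1)(R-y)^{\alpha-2}(x-R)\,,
$$
and so $\phi'(x)\geq x-R-(x-R)=0$.

It remains to evaluate $\eta=\phi(0)=\frac12m_2-\int k\,d\mu_\alpha$. For $\alpha\neq0$ we use \eqref{eq:moments}. For $\alpha=0$ we have $R=\sqrt2$, $m_2=\frac12$ and
$$
\int\ln|y|\,d\mu_0(y)=\ln\sqrt2+\frac2\pi\int_0^{\pi/2}(1+\cos2t)\ln\sin t\,dt=-\frac{\ln2}2-\frac12\,,
$$
which gives the stated value.
\end{proof}

Lemma \ref{riesz} and Corollary \ref{cor2} together prove Theorem \ref{main2}.

\begin{thebibliography}{99}

\bibitem{Ag} S. Agarwal, A. Dhar, M. Kulkarni, A. Kundu, S. N. Majumdar, D. Mukamel, G. Schehr, \emph{Harmonically confined particles with long-range repulsive interactions}. Phys. Rev. Lett. \textbf{123} (2019), 100603.

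\bibitem{vB} B. von Bahr, \emph{On the convergence of moments in the central limit theorem}. Ann. Math. Statist. \textbf{36} (1965), 808--818.

\bibitem{CaHu} J. A. Carrillo, Y. Huang, \emph{Explicit equilibrium solutions for the aggregation equation with power-law potentials}. Kinet. Relat. Models \textbf{10} (2017), 171--192.

\bibitem{CaSh} J. A. Carrillo, R. Shu, \emph{From radial symmetry to fractal behavior of aggregation equilibria for repulsive-attractive potentials}. Calc. Var. Partial Differential Equations \textbf{62} (2023), Paper No. 28.

\bibitem{DaLiMC} C. Davies, T. Lim, R. J. McCann, \emph{Classifying minimum energy states for interacting particles: spherical shells}. SIAM J. Appl. Math. \textbf{82} (2022), 1520--1536.

\bibitem{DaLiMC2} C. Davies, T. Lim, R. J. McCann, \emph{Classifying minimum energy states for interacting particles: regular simplices}. Comm. Math. Phys. \textbf{399} (2023), 577--598.

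\bibitem{Fr} R. L. Frank, \emph{Minimizers for a one-dimensional interaction energy}. Nonlinear Anal. \textbf{216} (2022), 112691; arXiv:2109.08929.

\bibitem{Fr2} R. L. Frank, \emph{Some minimization problems for mean field models with competing forces}. arXiv:2109.02393.

\bibitem{FrMa} R. L. Frank, R. W. Matzke, \emph{Minimizers for an aggregation model with attractive-repulsive interaction}. Arch. Ration. Mech. Anal. (2025); arXiv:2307.13769.

\bibitem{Lo} O. Lopes, \emph{Uniqueness and radial symmetry of minimizers for a nonlocal variational problem}. Commun. Pure Appl. Anal. \textbf{18} (2019), 2265--2282.

\bibitem{Ma} L. Mattner, \emph{Strict definiteness of integrals via complete monotonicity of derivatives}. Trans. Amer. Math. Soc. \textbf{349} (1997), 3321--3342.

\bibitem{PoSz} G. P\'olya, G. Szeg\H{o}, \emph{\"Uber den transfiniten Durchmesser (Kapazit\"atskonstante) von ebenen und r\"aumlichen Punktmengen}. J. Reine Angew. Math. \textbf{165} (1931), 4--49.

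\bibitem{Sh} R. Shu, \emph{A family of explicit minimizers for interaction energies}. arXiv:2501.14666.

\end{thebibliography}

\end{document}
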